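\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=2.4cm]{geometry}
\renewcommand{\arraystretch}{1.4}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\as}{\alpha_s}
\newcommand{\eps}{\epsilon}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\LO}{\mathrm{LO}}

\begin{document}

\begin{center}
{\Large\bf Threshold Resummation for Dark-Matter Production\\[0.2cm]
at the LHC beyond Leading Power}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend threshold resummation for the mono-jet signature of a simplified dark-matter model with a vector mediator to next-to-leading power. In the Mellin moments of the missing transverse-momentum spectrum, the terms $\as^n\ln^{2n-1}\!N/N$ are summed to all orders, in closed form and with full colour dependence. The result covers every partonic channel, including the gluon--gluon and quark--quark channels that are absent at leading power. It is not the NLO term times the leading-power exponential, because a new Sudakov factor depends on the colour representation of a parton pair inside the jet. The formulas also apply to $Z$-boson and Drell--Yan production at large transverse momentum.
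\end{abstract}

\section{Introduction}

If dark matter couples to quarks, it can be produced at the LHC and would appear as missing transverse momentum balanced by a jet. Searches for this mono-jet signature are commonly interpreted in simplified models \cite{Abdallah}. For heavy mediators and large transverse momenta $p_T$, the partonic collision takes place close to threshold, and the QCD corrections contain large logarithms of the Mellin variable $N$.

The signal is known at next-to-leading order (NLO) \cite{NLO}. Kr\"amer, Kulesza, M\"uck and Sch\"urmann \cite{KKMS} have resummed its threshold logarithms at NLL$'$ accuracy. Their calculation is performed at leading power (LP), so it does not control terms suppressed by $1/N$. In particular, the $gg$ and $qq$ channels are included at fixed order only.

More is known for the production of an electroweak boson with a jet, which has the same QCD structure. The NNLO corrections have been computed numerically \cite{NNLO}. The ingredients for N$^3$LL resummation are available \cite{BBLM}, as is the three-loop soft function \cite{LiuStahlhofen}. These resummations are again restricted to LP. At next-to-leading power (NLP), the leading logarithms for a colourless particle and a jet have been obtained at NLO \cite{vBjets,PalSeth}. For prompt photons, a class of them has been exponentiated by modifying the LP exponents or the parton evolution \cite{vBphoton}. To our knowledge, the complete leading NLP series is known only for processes with two coloured Born partons. These are Drell--Yan and Higgs production \cite{DYNLP,LAV,vBVW}, deep-inelastic scattering (DIS) \cite{Vogt,BenekeDIS,vBVW} and two-jet observables in $e^+e^-$ annihilation \cite{Moult,SoftQuark}. Recent work on NLP factorization can be found in Ref.~\cite{NLPfact}.

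In this work we sum the leading NLP logarithms, $\as^n\ln^{2n-1}\!N/N$, for the observable of Ref.~\cite{KKMS}, which has three coloured Born partons. The result is Eq.~\eqref{eq:result}, with the coefficients of Table~\ref{tab:K}. We use pole cancellation in $d$ dimensions to reconstruct the cross section from a single momentum region. This idea goes back to Refs.~\cite{Vogt,Moult}, and our use of it is closest to Ref.~\cite{BenekeDIS}. The new step is the all-order evaluation of that region for three coloured legs. It involves a scale and a colour structure that are absent for two legs, and it generalizes the soft-quark Sudakov factor of Refs.~\cite{SoftQuark,BenekeDIS}. Like the LP calculation of Ref.~\cite{KKMS}, the derivation relies on the strategy of regions \cite{BenekeSmirnov}. No exponentiation ansatz is made at NLP.

Section~\ref{sec:model} specifies the model and Section~\ref{sec:kin} the kinematics. The resummed cross section is derived in Section~\ref{sec:res}. Section~\ref{sec:results} contains explicit coefficients and checks, and we conclude in Section~\ref{sec:concl}. The tree-level input is computed in Appendix~\ref{app}.

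\section{Dark-Matter Model}
\label{sec:model}

A Dirac fermion $\chi$ interacts with the quarks through a massive vector $Y$,
\begin{equation}
\mathcal L_{\rm int}=Y^\mu\Big[\bar\chi\gamma_\mu(g^V_\chi+g^A_\chi\gamma_5)\chi+\sum_q\bar q\gamma_\mu(g^V_{SM}+g^A_{SM}\gamma_5)q\Big] .
\end{equation}
The couplings are flavour universal, and $N_f$ quarks are massless. Once the $\chi\bar\chi$ phase space is integrated at fixed invariant mass $M$, the process is equivalent to the production of a vector boson of mass $M$. All model parameters then enter through an overall factor of the LO cross sections, which are given in Ref.~\cite{KKMS}. The relative corrections derived below therefore hold for any masses and couplings.

\section{Partonic Channels and Kinematics}
\label{sec:kin}

The LO processes are $q\bar q\to Yg$ and $qg\to Yq$. We label them by the outgoing parton, $a=g,q$, and leave charge-conjugate channels implicit. At NLP the initial states $gg$, $qq$, $qq'$ and $q\bar q'$ contribute as well, where $q'$ is a different flavour.

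Let $p_1,p_2$ be the incoming momenta and $P$ the total momentum of the outgoing partons. We define $s=2p_1\!\cdot p_2$, $s_H=P^2$, $T=2p_1\!\cdot P$ and $U=2p_2\!\cdot P$. Let $\Delta$ be the rapidity difference between $P$ and the mediator. With $m_T^2=p_T^2+M^2$ and $m_X^2=p_T^2+s_H$,
\begin{equation}
s=m_T^2+m_X^2+2m_Tm_X\cosh\Delta ,\qquad T,U=m_X^2+m_Tm_Xe^{\mp\Delta}.
\label{eq:kin}
\end{equation}
At threshold, $s_H=\Delta=0$, one has $s=s_T\equiv(p_T+m_T)^2$ and $T=U=Q^2\equiv p_T\sqrt{s_T}$. We keep $r=p_T/m_T$ fixed with $0<r<1$, and write $\nu=s_T/Q^2=(1+r)/r$.

As in Ref.~\cite{KKMS}, moments are taken with respect to $\hat y_T^2=s_T/s$,
\begin{equation}
\dd\hat\sigma_{ij}(N)=\int_0^1\!\dd\hat y_T^2\,(\hat y_T^2)^{N-1}\frac{\dd^2\hat\sigma_{ij}}{\dd p_T^2\,\dd M^2}
\;\propto\;\int\!\dd s_H\,\dd\Delta\,\Big(\frac{s_T}{s}\Big)^{N+2}W_{ij}(s_H,\Delta).
\label{eq:mellin}
\end{equation}
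They multiply the moments $f_i(N+1)f_j(N+1)$ of the parton distributions. Here $W_{ij}$ is the averaged squared matrix element, integrated over the outgoing partons at fixed $P$. One extra power of $1/s$ is the flux factor. The other comes from $\dd\ln s\,\dd y=\dd s_H\,\dd\Delta/s$, where $y$ is the mediator rapidity.

At LO, $W=2\pi\delta(s_H)B_a$. Taking parton 1 to be the quark,
\begin{equation}
B_g\propto\frac{(M^2+U)^2+(M^2+T)^2}{TU},\qquad
B_q\propto\frac{(M^2+U)^2+(T+U)^2}{U\,(M^2+T+U)} .
\label{eq:born}
\end{equation}
Power corrections probe the derivatives of $B_a$ at threshold, taken at fixed $M$,
\begin{equation}
v_a=-\nu\,(T\partial_T+U\partial_U)\ln B_a ,\qquad v_a'=\frac1r\,(T\partial_T-U\partial_U)\ln B_a .
\end{equation}
Since $T/(M^2+T)=r$ at threshold, we find $v_g'=0$ and
\begin{equation}
v_g=\frac{2(1-r^2)}{r},\qquad v_q=\frac{(1-r)(1+2r-4r^2)}{r(1+4r^2)},\qquad v_q'=\frac{1-2r+4r^2}{r(1+4r^2)} .
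\end{equation}
We also need the share of the term $(T+U)^2$ in $B_q$ at threshold, $h=4r^2/(1+4r^2)$.

\section{Resummed Cross Section}
\label{sec:res}

We work in $d=4-2\eps$ dimensions, set $\mu_F=\mu_R=Q$, and abbreviate
\begin{equation}
L=\ln N,\qquad u=N^\eps,\qquad \rho=\frac{\as}{2\pi\eps^2},\qquad\lambda=\frac{\as}{2\pi}L^2 .
\end{equation}
The \emph{weight} of a term is its power of $1/\eps$ plus its power of large logarithms. Relative to the exact LO moments, we seek the $1/N$ terms of weight $2n-1$ at order $\as^n$. The running of the coupling affects only lower weights.

The Casimir invariants of the incoming partons are $C_1$ and $C_2$, and that of the energetic outgoing parton is $C_3$. Both Born processes have the same sum of Casimir invariants, $C_H=2C_F+C_A$. We define
\begin{equation}
C_s=C_H-2C_3,\qquad \delta=C_H-C_1-C_2-C_3 .
\end{equation}
For gluon emission $\delta=0$. If an incoming parton $i$ emits a soft quark or antiquark and enters the Born process as $i'$, then $\delta=C_{i'}-C_i=\pm(C_A-C_F)$.

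\paragraph{Input.} We use three standard ingredients.

(i) \emph{Mass factorization.} The bare cross section is $\dd\sigma^{\rm bare}_{ij}=\sum_{kl}\dd\hat\sigma_{kl}Z_{ki}Z_{lj}$, with finite $\dd\hat\sigma_{kl}$. The $\overline{\rm MS}$ factors $Z$ are evaluated at $N+1$ and obey $\dd Z/\dd\ln\mu^2=\mathcal PZ$. The diagonal kernels are linear in $L$ through order $1/N$ \cite{DMS}. The quark--gluon kernels are known at leading weight \cite{Vogt,BenekeDIS,vBVW}, and all others are $\mathcal O(1/N^2)$. Explicitly,
\begin{equation}
Z_{ii}=\exp\Big[2\rho\eps C_i\Big(L+\frac{3}{2N}\Big)\Big],\qquad
\mathcal P_{i'i}=\frac{\as}{2\pi}\frac{\kappa}{N}\,\mathcal B_0(-2\delta\lambda).
\label{eq:Z}
\end{equation}
Here $\kappa=C_F$ for $q\to g$ and $\kappa=T_F=1/2$ for $g\to q$. The function $\mathcal B_0(x)=\sum_n \mathrm B_nx^n/(n!)^2$ contains the Bernoulli numbers, with $\mathrm B_1=-1/2$.

(ii) \emph{Infrared poles of amplitudes} \cite{IR}. At leading weight,\footnote{Beyond one loop the anomalous dimension is linear in the $\ln s_{ij}$, up to functions of conformal cross ratios that start at three loops. In our limit their only large logarithm is that of the opening angle of a collinear pair. To matter at $\ell$ loops, this logarithm would have to appear to the power $2\ell-1$. The first deviation from one-loop exponentiation would then have a zero of order $2\ell-1$ at $(s_H/Q^2)^{-\eps}=1$. This is impossible, because by (iii) it is a polynomial of degree at most $\ell$ in that variable.}
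\begin{equation}
\mathcal M=\exp\Big[\rho\sum_{i<j}\bT_i\!\cdot\!\bT_j\Big(1-\eps\ln\frac{|s_{ij}|}{Q^2}\Big)\Big]\mathcal M_{\rm finite}.
\label{eq:IR}
\end{equation}

(iii) \emph{Expansion by regions} \cite{BenekeSmirnov}, with the hard, collinear and soft modes of wide-angle scattering (see Ref.~\cite{Ma} for all-order analyses). Near threshold these have virtualities $Q^2$, $Q^2/N$ and $Q^2/N^2$. Each loop or emission therefore supplies a factor $1$, $u$ or $u^2$, and
\begin{equation}
\dd\sigma^{\rm bare}_{ij}(N)=\dd\hat\sigma^\LO_a(N)\sum_n\as^n\sum_{m=0}^{2n}u^m\Big[c_{nm}(\eps)+\frac{c'_{nm}(\eps)}{N}+\dots\Big].
\label{eq:regions}
\end{equation}
When all loops are hard, soft emission is given by the tree-level soft theorems acting on the loop-corrected Born amplitude \cite{LNS,CES}.

Every outgoing parton beyond the first brings at least one power of $u$. The $m=0$ term is thus purely virtual, and the $m=1$ term comes from two collinear outgoing partons with hard loops only. We compute these two terms to all orders, and then show that they determine the rest.

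\paragraph{The collinear pair.} Let the two partons have momenta $k$ and $p_3$, and let $z=n\cdot k/n\cdot P$ for a light-like vector $n$. Their phase space is $\dd z\,[z(1-z)s_H]^{-\eps}/(8\pi)$, times an azimuthal average and a constant $1+\mathcal O(\eps)$. We expand the squared amplitude in $s_H$ at fixed $z$, $p_T$, $M$ and $\Delta$.

The term of order $1/s_H$ gives the LP jet function. The term of order $s_H^0$ has at most $2\ell$ poles at $\ell$ loops. To reach leading weight it needs one more pole from the $z$ integral. This arises only from a $1/z$ behaviour at an endpoint, since power divergences give no pole. We call $k$ the parton that becomes soft, and sum over the possible choices.

We project the pair onto an irreducible colour representation $R$ and write the relevant term at $\Delta=0$ as
\begin{equation}
\big\langle|\mathcal M_R|^2\big\rangle\Big|_{s_H^0\,z^{-1}}=\frac{8\pi\as B_a}{zQ^2}\,G_R ,\qquad G_R=K_R+\mathcal O(\as).
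\label{eq:G}
\end{equation}
The tree-level coefficients $K_R$ are computed in Appendix~\ref{app}.

For $s_H/Q^2\ll z\ll1$, the loops of the amplitude probe five scales. Besides the hard scale $Q^2$, there are the collinear scales $s_{1k}\sim s_{2k}\sim zQ^2$ and $s_{3k}=s_H$. The soft scales $s_{ik}s_{jk}/s_{ij}$ are $z^2Q^2$ and $zs_H$. In terms of
\begin{equation}
x=z^{-\eps},\qquad \xi=(s_H/Q^2)^{-\eps},
\end{equation}
each loop supplies one of the factors $1$, $x$, $\xi$, $x^2$, $x\xi$. The $\ell$-loop term of $G_R$ is therefore a polynomial in $x$ and $\xi$ of total degree at most $2\ell$. We now show that, at leading weight and to all orders,
\begin{equation}
G_R=K_R\,e^{\rho V_R(x,\xi)},\qquad
V_R=-C_H+2\delta\,x+(\gamma_R-\delta)\,x^2-(\gamma_R+C_k)\,x\xi ,
\label{eq:sudakov}
\end{equation}
where $\gamma_R=C_3-C_R$, and $C_k$ is the Casimir invariant of the soft parton.

On the representation $R$ one has $2\bT_k\!\cdot\!\bT_3=-\gamma_R-C_k$. Colour conservation then gives $2\bT_k\!\cdot\!(\bT_1+\bT_2)=\gamma_R-C_k$. Power corrections to the logarithms in Eq.~\eqref{eq:IR} have lower weight. Hence $G_R$ is a finite quantity times
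\begin{equation}
\exp\Big\{\rho\big[-C_1-C_2-C_3-C_k+(\gamma_R-C_k)\ln x-(\gamma_R+C_k)\ln\xi\big]\Big\}.
\end{equation}
The square bracket and $V_R$ have the same value and the same first derivatives at $x=\xi=1$. It follows that $G_Re^{-\rho V_R}-K_R$ is finite at leading weight.

Suppose that $\ell$ is the lowest loop order at which this difference contains a term $D(x,\xi)/\eps^{m}$ with $m\ge2\ell$. Because $\ln z$ and $\ln s_H$ are independent, finiteness requires $D$ to vanish to order $m$ at $x=\xi=1$. But $D$ has degree at most $2\ell$. Hence $m=2\ell$, and $D$ is homogeneous in $x-1$ and $\xi-1$. (The same degree bound excludes weights above $2\ell$ in every other coefficient of the power expansion.) Such a homogeneous polynomial vanishes identically if it vanishes on the line $x=0$. It remains to verify Eq.~\eqref{eq:sudakov} on this line.

Setting $x=0$ keeps the regions in which every loop is hard or has virtuality $s_H$. If all loops are hard, the soft theorems apply and the Born amplitude supplies the factor $e^{-\rho C_H}$. Derivatives acting on the loop corrections lower the weight, so this region gives $K_Re^{-\rho C_H}$, as required. We must show that the regions with loops of virtuality $s_H$ add nothing.

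Such loops are scaleless unless $k$ is attached to them. The amplitude is then Taylor expanded in $k$, except for its dependence on $s_H=2p_3\!\cdot k$. Let $p$ be the light-like part of $P$ and write
\begin{equation}
|k\rangle=\sqrt z\,\big(|p\rangle+w|n\rangle\big),\qquad |k]=\sqrt z\,\big(|p]+\bar w|n]\big).
\label{eq:w}
\end{equation}
Then $s_H\propto z|w|^2$ at small $z$, and Eq.~\eqref{eq:G} is the term $z^{-1}w^0\bar w^0$ of the squared amplitude. Let $k$ have helicity $\eta>0$; the other case follows by conjugation. For a gluon we choose $p_3$ as gauge vector.

Apart from powers of $\xi$, each term of the amplitude is a polynomial of some degree $j$ in $|k\rangle$ and degree $j+2\eta$ in $|k]$, divided by a power of $s_H$. In a term of order $z^\tau$, the power of $w$ is therefore at most $\tau-\eta$, and that of $\bar w$ at most $\tau+\eta$. Amplitudes are no more singular than $1/|w|$, so $\tau\ge-1/2$. Two products can reach order $1/z$:
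\begin{itemize}
\item For a gluon, a term with $\tau=0$ times the conjugate eikonal amplitude.
\item For a quark, a term with $\tau=-1/2$, which is proportional to $1/w$, times the conjugate amplitude of the same order.
\end{itemize}
In both cases the first factor contains only negative powers of $w$. The second factor depends only on $\bar w$, since the leading soft factors are holomorphic in $w$. The product has no $w^0$ term, which establishes Eq.~\eqref{eq:sudakov}.

For the $m=1$ term of Eq.~\eqref{eq:regions} we keep only loops that are independent of $s_H$, which means setting $\xi=0$. We use $\int_0^1\dd z\,z^{-1-\eps}f(z^{-\eps})=-\eps^{-1}\int_0^1\dd x\,f(x)$. The integral over $s_H$ turns the phase-space factor $(s_H/Q^2)^{-\eps}$ into $Q^2u/N$. The endpoint contribution is
\begin{equation}
-\,\dd\hat\sigma_a^\LO(N)\,\frac{\rho\eps}{N}\,u\sum_RK_R\int_0^1\!\dd x\;e^{\rho V_R(x,0)} .
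\label{eq:m1}
\end{equation}

\paragraph{Kinematic corrections.} In the Born channels, further $1/N$ terms with $m=0,1$ arise when the LP terms are inserted into Eq.~\eqref{eq:mellin}. At $s_H=0$ one has $TU/s=p_T^2$. By Eq.~\eqref{eq:IR}, the virtual corrections then multiply $B_a$ by
\begin{equation}
\exp\Big\{\rho\Big[-C_H+\eps(C_1+C_2)\ln\frac{s}{s_T}+\eps(C_1-C_2)\ln\frac TU\Big]\Big\},
\end{equation}
up to terms that have lower weight or are independent of $\Delta$. For small $\Delta$,
\begin{equation}
\ln\frac s{s_T}=\frac{r\Delta^2}{(1+r)^2},\qquad\ln\frac TU=-\frac{2\Delta}{1+r},\qquad\partial_\Delta\ln B_a=-\frac{r\,v_a'}{1+r}.
\end{equation}
The Gaussian integral over $\Delta$ gives the averages $\langle\ln(s/s_T)\rangle=1/(2N)$ and $\langle\ln(T/U)\rangle=v_a'/N$. Relative to the LO moments, the $m=0$ term is therefore $e^{-\rho C_H}(1+\rho\eps\,e_0/N)$, with
\begin{equation}
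e_0=\tfrac12(C_1+C_2)+(C_1-C_2)\,v_a' .
\end{equation}

The LP collinear term is obtained from the virtual one by replacing $2\pi\delta(s_H)$ with $-2\as C_3\,\xi/(\eps s_H)$. We substitute $(m_T+m_X)^2=s_Te^\zeta$ and expand in $\zeta\sim1/N$. This gives $\dd s_H/s_H=[1+(1+\nu)\zeta/4]\,\dd\zeta/\zeta$. The width of the $\Delta$ integral is proportional to $(m_T+m_X)/\sqrt{m_Tm_X}$ and supplies a factor $1+(2-\nu)\zeta/4$. Together these turn $e^{-(N+2)\zeta}$ into $e^{-(N+5/4)\zeta}$. The result is the $m=0$ term multiplied by
\begin{equation}
2C_3\,\rho\,\big(N+\tfrac54\big)^\eps=2C_3\,\rho u+\frac{\rho\eps}{N}\,e_1u+\dots,\qquad e_1=\tfrac52C_3 .
\label{eq:e1}
\end{equation}

\paragraph{The remaining regions.} Let $E_a=-C_H+2C_3u+C_su^2$, so that $e^{\rho E_a}$ is the bare LP factor. After mass factorization it becomes the familiar exponential $e^{A_a\lambda}$, with
\begin{equation}
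A_a=C_3+2C_s,\qquad A_g=4C_F-C_A,\qquad A_q=C_F+2C_A .
\end{equation}
We define $e_2=3(C_1+C_2)-e_0-e_1$ and
\begin{align}
S_R&=\frac{\rho\eps}{N}\,u\int_1^u\!\dd x\,\exp\Big\{\rho\big[E_a+\gamma_R(x-u)^2+\delta(2x-x^2-u^2)\big]\Big\},\label{eq:SR}\\
S_{\rm in}&=-\frac{\rho\eps}{N}\,u\int_0^u\!\dd x\,\exp\Big\{\rho\big[E_a+2\delta\,x(1-u)\big]\Big\}.\label{eq:Sin}
\end{align}
We claim that, at leading weight, each channel is the sum of the following soft-gluon and soft-quark contributions:
\begin{equation}
\frac{\dd\sigma^{\rm bare}}{\dd\hat\sigma_a^\LO}=\sum_RK_RS_R+
\begin{cases}
e^{\rho E_a}\Big[1+\dfrac{\rho\eps}{N}\,(e_0+e_1u+e_2u^2)\Big] & \text{(soft gluon)},\\[2mm]
\bar\kappa\,S_{\rm in} & \text{(soft quark)}.
\end{cases}
\label{eq:bare}
\end{equation}
Here $\bar\kappa$ is the sum of $\kappa$ over all incoming legs and flavours that lead to the Born process $a$. We check that this expression meets all conditions found so far, and then that no other expression does.

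At order $\as^n$, Eq.~\eqref{eq:bare} is a polynomial in $u$ of degree at most $2n$. The function $S_{\rm in}$ starts at $u^2$. The term of $S_R$ linear in $u$ follows by setting $u=0$ in the integral, and it reproduces Eq.~\eqref{eq:m1}. The coefficients $e_0$ and $e_1$ reproduce the kinematic corrections. The terms with $m=0,1$ are thus correct.

Next we divide by the two diagonal factors $Z_{ii}$ and write $\omega=\eps L$. For $S_R$ we substitute $x=u^t$. The exponent is then $\rho\,\mathcal O(\omega^2)$, and the limit $\eps\to0$ is finite,
\begin{equation}
\frac{S_R}{Z_{11}Z_{22}}\to\frac{\as}{2\pi}\frac LN\,e^{A_a\lambda}\int_0^1\!\dd t\;e^{\lambda[\gamma_R(1-t)^2-\delta(2+t^2)]} .
\end{equation}
In the first line of Eq.~\eqref{eq:bare}, the $1/N$ pole cancels against Eq.~\eqref{eq:Z} by the choice of $e_2$. The finite remainder is $e^{A_a\lambda}(\as/2\pi)(L/N)(e_1+2e_2)$.

For $S_{\rm in}$ the integral is elementary. Let $\hat C_a=\exp\{\rho[E_a-2\omega(C_H-C_3)]\}$ be the finite LP coefficient in $d$ dimensions. Then
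\begin{equation}
\frac{S_{\rm in}}{Z_{11}Z_{22}}=\frac{\hat C_a}{2\delta NL}\Big[\frac{\omega\,e^{2\rho\delta(\omega+u-u^2)}}{1-e^{-\omega}}-\phi\Big],\qquad
\phi=\frac{\omega\,e^{2\delta\lambda/\omega}}{1-e^{-\omega}} .
\end{equation}
The first term in the bracket tends to $e^{-3\delta\lambda}$. Order by order in $\lambda$, the generating function of the Bernoulli numbers gives $\phi=\phi_-+\mathcal B_0(-2\delta\lambda)+\mathcal O(\omega)$, where $\phi_-$ collects the poles. These are absorbed by $Z_{i'i}=-\kappa Z_{ii}\,\phi_-/(2\delta NL)$. Using $\dd\as/\dd\ln\mu^2=-\eps\as$, the kernel belonging to this factor is
\begin{equation}
\mathcal P_{i'i}=-\frac{\kappa\lambda}{2\delta NL^2}\,(2\delta-\omega\partial_\lambda)\,\phi_- .
\end{equation}
The non-positive powers of $\omega$ in the identity $(2\delta-\omega\partial_\lambda)\phi=0$ give $(2\delta-\omega\partial_\lambda)\phi_-=-2\delta\,\mathcal B_0(-2\delta\lambda)$. The kernel is therefore the one in Eq.~\eqref{eq:Z}, and Eq.~\eqref{eq:bare} obeys mass factorization.

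Finally, suppose that the true $1/N$ term first differs from Eq.~\eqref{eq:bare} at order $\as^n$, by $D(u)/\eps^m$ with $m\ge2n-1$. Both expressions obey mass factorization with the same kernels and the same lower orders. Their difference is thus finite, so $(u-1)^{2n-1}$ divides $D$. Their $u^0$ and $u^1$ terms agree, so $u^2$ divides $D$ as well. By Eq.~\eqref{eq:regions} the degree of $D$ is at most $2n$. Hence $D=0$, and Eq.~\eqref{eq:bare} follows.

\paragraph{Result.} The $\overline{\rm MS}$ cross section in the channel $ij$ is the LP result, written with the exact LO moments and logarithms of $N$, plus
\begin{equation}
\boxed{\;\dd\hat\sigma^{\rm NLP}_{ij}(N)=\frac{\as}{2\pi}\,\frac{\ln N}{N}\sum\dd\hat\sigma^\LO_a(N)\,e^{A_a\lambda}\,X(\lambda)\;}
\label{eq:result}
\end{equation}
The sum runs over the rows of Table~\ref{tab:K} that belong to the channel, and
\begin{equation}
X(\lambda)=\sum_RK_R\int_0^1\!\dd t\;e^{\lambda[\gamma_R(1-t)^2-\delta(2+t^2)]}+
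\begin{cases}
\tfrac52A_a-2(C_1-C_2)\,v_a' & \text{(soft gluon)},\\[2mm]
\bar\kappa\,\dfrac{e^{-3\delta\lambda}-\mathcal B_0(-2\delta\lambda)}{2\delta\lambda} & \text{(soft quark)}.
\end{cases}
\label{eq:X}
\end{equation}
At relative order $\as^n$, the omitted power corrections are $\mathcal O(\ln^{2n-2}\!N/N)$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|l|}
\hline
channel & soft parton & $a$ & $\delta$ & $\bar\kappa$ & \multicolumn{1}{c|}{$K_R$}\\ \hline
$q\bar q$ & gluon & $g$ & $0$ & -- & $K_{\bf1}=\frac13v_g,\quad K_{\bf8}=-\frac23v_g$\\
$qg$ & gluon & $q$ & $0$ & -- & $K_{\bf3}=\frac38v_q-\frac53v_q',\quad K_{\bar{\bf6}}=\frac34v_q,\quad K_{\bf15}=\frac{15}8v_q$\\ \hline
$qg$ & quark & $g$ & $-\frac53$ & $T_F$ & $(K_{\bf3},K_{\bar{\bf6}},K_{\bf15})=\frac1{64}T_F\,(1,18,45)$\\
$q\bar q,\ q\bar q'$ & quark & $q$ & $\frac53$ & $2C_F$ & $(K_{\bf1},K_{\bf8})=\frac29C_F\,(8,1)$\\
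$qq'$ & quark & $q$ & $\frac53$ & $2C_F$ & $(K_{\bar{\bf3}},K_{\bf6})=\frac23C_F\,(2,1)$\\
$qq$ & quark & $q$ & $\frac53$ & $2C_F$ & $(K_{\bar{\bf3}},K_{\bf6})=\frac23C_F\,(2-2h,\,1+h)$\\
$gg$ & quark & $q$ & $-\frac53$ & $2N_f$ & $(K_{\bf1},K_{\bf8})=\frac14N_f\,(1-h,\,7+2h)$\\ \hline
\end{tabular}
\caption{\label{tab:K}Coefficients in Eq.~\eqref{eq:X} for three colours. Soft antiquarks are included under ``quark''. In $\gamma_R=C_3-C_R$, one has $C_3=C_A$ for $a=g$ and $C_3=C_F$ for $a=q$. The representations of dimension $1,3,6,8,15$ have $C_R=0,\frac43,\frac{10}3,3,\frac{16}3$.}
\end{table}

\section{Analytical Results}
\label{sec:results}

We expand $X=X_0+X_1\lambda+X_2\lambda^2+\dots$. These three coefficients fix the leading NLP logarithms through N$^3$LO. The integral in Eq.~\eqref{eq:X} is
\begin{equation}
1+\tfrac13(\gamma_R-7\delta)\lambda+\tfrac1{30}\big(3\gamma_R^2-21\gamma_R\delta+83\delta^2\big)\lambda^2+\dots,
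\end{equation}
and the function multiplying $\bar\kappa$ is $-2+\frac{13}6\delta\lambda-\frac94\delta^2\lambda^2+\dots$. The resulting coefficients are listed in Table~\ref{tab:X}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
channel & soft parton & factor & $X_0$ & $X_1$ & $X_2$\\ \hline
$q\bar q$ & gluon & $1$ & $\frac{35}6-\frac13v_g$ & $\frac13v_g$ & $\frac3{10}v_g$\\
$qg$ & gluon & $1$ & $\frac{55}3+3v_q+\frac53v_q'$ & $-3v_q$ & $\frac{33}{10}v_q$\\ \hline
$qg$ & quark & $T_F$ & $-1$ & $-\frac7{24}$ & $-\frac{181}{1080}$\\
$q\bar q,\ q\bar q'$ & quark & $C_F$ & $-2$ & $\frac19$ & $\frac{247}{270}$\\
$qq'$ & quark & $C_F$ & $-2$ & $-1$ & $\frac{1267}{270}$\\
$qq$ & quark & $C_F$ & $-2-\frac23h$ & $-1+\frac{58}{27}h$ & $\frac{1267}{270}-\frac{1337}{405}h$\\
$gg$ & quark & $N_f$ & $-2+\frac14h$ & $-\frac{11}{36}+\frac7{12}h$ & $\frac{209}{540}+\frac{707}{1080}h$\\ \hline
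\end{tabular}
\caption{\label{tab:X}Expansion coefficients of $X(\lambda)$. Each row is to be multiplied by the factor in the third column.}
\end{table}

In the diagonal channels of Drell--Yan and Higgs production, the leading NLP series is the NLO term times the LP exponential \cite{DYNLP}. This would correspond to a constant $X$. With a jet in the final state the rule fails even for gluon emission, where $X_1=-\frac13C_AC_sv_a$. The reason is that a gluon radiated by the incoming partons can fall into the jet and change its total colour. The probability for this is power suppressed but logarithmically enhanced. Softer radiation at larger angles then sees the charge $C_R$ instead of $C_3$. The variable $t$ in Eq.~\eqref{eq:X} measures the momentum fraction of that gluon, $z=N^{-t}$. A related tree-level breakdown of angular ordering was discussed in Ref.~\cite{angle}.

We have made three analytical checks.

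First, the result can be specialized to two coloured legs. For the $qg$ channel of the Drell--Yan process there is no jet, so $K_R=0$, $A_a=4C_F$ and $\delta=C_F-C_A$. Equation~\eqref{eq:result} becomes
\begin{equation}
\frac{T_F}{2(C_A-C_F)NL}\Big[e^{4C_F\lambda}\,\mathcal B_0\big(2(C_A-C_F)\lambda\big)-e^{(C_F+3C_A)\lambda}\Big]
\end{equation}
times the LO cross section, in agreement with Refs.~\cite{LAV,vBVW}. For DIS one has $C_2=0$, and $R$ is the representation of the incoming parton, so $\gamma_R=\delta$ and $K_R=\kappa$. The integrands of Eqs.~\eqref{eq:SR} and \eqref{eq:Sin} then coincide, and the soft scale drops out, as it must. What remains is $\kappa\,[e^{C_i\lambda}-e^{C_{i'}\lambda}\mathcal B_0(-2\delta\lambda)]/(2\delta NL)$, the known coefficient function \cite{Vogt,BenekeDIS}.

Second, Eq.~\eqref{eq:sudakov} can be compared with one-loop calculations. For $\gamma_R=\delta$ the scale $z^2Q^2$ disappears, and we recover the $z\to0$ limit of Eq.~(2.18) of Ref.~\cite{BenekeDIS}. The new $x^2$ term is tested by the one-loop next-to-soft gluon operator, Eq.~(4.2) of Ref.~\cite{CES}. Its double pole at this scale comes from the dipole of the two incoming partons. It replaces the tree-level colour factor $\bT_1^a$ by $-2if^{abc}\bT_1^b\bT_2^c$. By colour conservation this equals $-(C_A+2\bT_k\!\cdot\!\bT_3)\bT_1^a$, which is $\gamma_R\bT_1^a$ on the representation $R$, as predicted.

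Third, we fixed $e_2$ by pole cancellation. Equation~\eqref{eq:bare} thus predicts that the one-loop coefficient of $\rho\eps u^2/N$ for gluon emission is
\begin{equation}
e_2+\sum_RK_R=C_s\big(\tfrac52+v_a\big).
\label{eq:softcheck}
\end{equation}
A direct calculation of the soft region in Appendix~\ref{app} gives the same value.

Equation~\eqref{eq:result} can be added to an LP resummation of any accuracy. The factor $e^{A_a\lambda}$ may be replaced by the full LP exponential with running coupling, since this changes only subleading NLP terms. The exponentials of Ref.~\cite{KKMS} are evaluated at $N+1$. When they are used, $\frac52A_a$ in Eq.~\eqref{eq:X} must be replaced by $\frac12A_a$ to avoid double counting. Matching to fixed order proceeds as usual, by subtracting the expansion in $\as$. For $Z$ or $\gamma^*$ production, each term is weighted with the LO cross section of the quark flavour that enters its Born process.

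\section{Conclusions}
\label{sec:concl}

We have summed the leading threshold logarithms at next-to-leading power for the production of a dark-matter pair, or of a neutral vector boson, at large transverse momentum. The result holds to all orders in $\as$, in all partonic channels and with full colour dependence. It supplies the first tower of $1/N$ corrections to the $q\bar q$ and $qg$ channels, and the leading threshold behaviour of all other channels. The main new ingredient is the Sudakov factor \eqref{eq:sudakov}, which depends on the colour representation of a collinear parton pair.

The result does not include subleading NLP logarithms. It also does not cover the limit $M\to0$, where the boson can become collinear to a soft quark. We have not evaluated the hadronic cross section numerically, so the size of the new terms at the LHC remains to be determined.

\appendix
\section{Tree-Level Coefficients}
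\label{app}

\paragraph{Colour.} Three colour structures occur. The fraction of the squared structure in a representation $R$ of the outgoing pair is as follows.
\begin{enumerate}
\item[(a)] For $t^at^b$ connecting a $q\bar q$ pair to two gluons, the fractions are $(\frac18,\frac78)$ for $({\bf1},{\bf8})$.
\item[(b)] For $t^at^b$ in $qg\to qg$, with the outgoing gluon next to the incoming quark, the eigenvalues on $({\bf3},\bar{\bf6},{\bf15})$ are $(-\frac16,-\frac12,\frac12)$. Weighting their squares with the dimensions gives the fractions $(1,18,45)/64$.
\item[(c)] One-gluon exchange has eigenvalues $(-\frac23,\frac13)$ on $(\bar{\bf3},{\bf6})$ and $(-\frac43,\frac16)$ on $({\bf1},{\bf8})$. The fractions are $(\frac23,\frac13)$ and $(\frac89,\frac19)$.
\end{enumerate}

\paragraph{Soft gluons.} At fixed angle, the term $s_H^0z^{-1}$ is of next-to-soft order. To this order the squared amplitude is a sum of dipoles with shifted Born kinematics \cite{shift,vBjets,CES},
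\begin{equation}
|\mathcal M|^2=8\pi\as\sum_{i<j}C_{ij}D_{ij},\qquad D_{ij}=\frac{s_{ij}}{s_{ik}s_{jk}}\,B_a(T',U').
\end{equation}
The colour factors are $C_{12}=C_s$, $C_{13}=C_3+C_1-C_2$ and $C_{23}=C_3-C_1+C_2$. With all momenta outgoing, $p_i$ is shifted by $\frac12[k+(s_{jk}p_i-s_{ik}p_j)/s_{ij}]$, and likewise $p_j$. In terms of $t_i=2p_i\!\cdot k$ for the incoming momenta,
\begin{align}
(12):\quad &T'=T-t_1-\tfrac12\big[s_H+(t_2T-t_1U)/s\big],\notag\\
&U'=U-t_2-\tfrac12\big[s_H-(t_2T-t_1U)/s\big],\label{eq:shift12}\\
(13):\quad &T'=T-s_H,\qquad U'=U-\tfrac12\big[t_2-t_1U/T+s\,s_H/T\big].
\end{align}
The coefficient of $s_H^0z^{-1}$ is the residue of a pole of the phase-space integral. It is therefore independent of $n$, which we may choose separately for each dipole.

In $D_{12}$ we can set $s_H=0$, $t_1=zT$ and $t_2=zU$. This gives $D_{12}=s/(z^2TU)\,B_a\big((1-z)T,(1-z)U\big)$, whose $1/z$ term is $v_aB_a/(zQ^2)$.

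For $D_{13}$ we take $n=p_1$. Then $t_1=zT$, and the azimuthal average of $t_2$ is $zU+(1-2z)s\,s_H/T$. The singular part of the dipole is $B_a(T-s_H,\,U-s\,s_H/T)/(zs_H)$. At $\Delta=0$, Eq.~\eqref{eq:kin} gives $T=U=Q^2+\frac12(1+\nu)s_H$. The term of order $s_H^0$ is thus $\frac12(\nu-1)(\partial_T-\partial_U)B_a/z=\frac12v_a'B_a/(zQ^2)$. The dipole $D_{23}$ gives the opposite, so
\begin{equation}
\sum_RK_R=C_sv_a+(C_1-C_2)\,v_a' .
\label{eq:Ksum}
\end{equation}

To resolve the colour, write the amplitude as $\sum_i\bT_i\,\mathcal S_i\,\mathcal M_\LO$, with colourless next-to-soft operators $\mathcal S_i$. The operator $\bT_3$ leaves the pair in the representation of parton 3. On any other representation, $\bT_2$ can therefore be replaced by $-\bT_1$, and only the dipole $D_{12}$ survives. For these representations $K_R=2C_Ff_Rv_a$, where $f_R$ is the fraction (a) for $q\bar q$ and (b) for $qg$. The remaining coefficient follows from Eq.~\eqref{eq:Ksum}. This gives the first two rows of Table~\ref{tab:K}.

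We can now verify Eq.~\eqref{eq:softcheck}. In the soft region $D_{13}$ and $D_{23}$ are scaleless, and so are the terms of $D_{12}$ with $t_1$ or $t_2$ in the numerator. The remaining eikonal integral has the leading pole
\begin{equation}
W=-\frac{2\as C_s}{\eps}\,\frac{\xi^2}{s_H}\,B_a\big(T-\tfrac12s_H,\,U-\tfrac12s_H\big).
\end{equation}
The last factor equals its value at $s_H=0$ times $1-v_as_H/(2Q^2)$. Integrating as for Eq.~\eqref{eq:e1} gives $C_s\rho\,(N+\frac54)^{2\eps}+C_sv_a\,\rho\eps u^2/N$, which confirms Eq.~\eqref{eq:softcheck}.

\paragraph{Soft quarks.} Take all particles to be outgoing and the soft quark to have positive helicity. The amplitude is a sum over legs $i$ of $1/\langle ki\rangle$ times a Born amplitude \cite{vBjets,PalSeth}. In the latter, a gluon $g^+$ on leg $i$ is replaced by $q^+$, or an antiquark $\bar q^-$ by $g^-$. The sum is holomorphic in the variable $w$ of Eq.~\eqref{eq:w}. The term $i=3$ is proportional to $1/w$ and does not contribute to the coefficient of $w^0\bar w^0$. We therefore need only the terms $i=1,2$ at $w=0$.

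The square of a single term is fixed by its collinear limit to be $8\pi\as\kappa B_a/t_i$, with $t_i=zQ^2$. Without interference, each leg contributes $K_R=\kappa f_R$. In the $qg$ channel only the gluon can emit the soft quark, because $gg\to Yg$ vanishes at tree level, and the fractions are (b). In the $q\bar q$, $q\bar q'$ and $qq'$ channels the two legs emit different particles, and the fractions are (c).

The two legs can interfere in the $gg$ and $qq$ channels. We represent the polarization sum of $Y$ by an average over the directions of an auxiliary massless pair $\ell\bar\ell$. The Born helicity amplitudes are \cite{BDK}
\begin{equation}
\mathcal A(q^+,g^+,\bar q^-)\propto\frac{\langle\bar q\ell\rangle^2}{\langle qg\rangle\langle g\bar q\rangle},\qquad
\mathcal A(q^+,g^-,\bar q^-)\propto\frac{[q\bar\ell\,]^2}{[qg][g\bar q]} .
\end{equation}
After the average, a squared numerator containing parton $i$ is proportional to $(2p_i\!\cdot p_Y)^2$. This gives the two terms of $B_q$ in Eq.~\eqref{eq:born}. The amplitude with parton 3 in the numerator has the share $h$.

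For $gg$, both legs can emit only for the helicities $(1^+,2^+,3^-)$. Emission from leg 1 has the colour factor $t^{a_1}t^{a_2}$ and the kinematic factor $\langle3\ell\rangle^2/(\langle31\rangle\langle12\rangle\langle23\rangle)$. The latter is odd under $1\leftrightarrow2$, so Bose symmetry turns the colour factor into $[t^{a_1},t^{a_2}]$. This is a pure octet, and its square is $C_A/C_F=9/4$ times that of $t^{a_1}t^{a_2}$. Adding the other helicities and summing over $2N_f$ soft quarks and antiquarks,
\begin{equation}
K_{\bf1}=2N_fT_F\cdot\tfrac28(1-h),\qquad K_{\bf8}=2N_fT_F\big[\tfrac{14}8(1-h)+\tfrac94h\big].
\end{equation}

For identical quarks, both legs can emit only for $(1^-,2^-,3^+)$. The kinematic factor for leg 1 is $[3\bar\ell\,]^2/(\langle31\rangle[31][12])$, which is odd under $1\leftrightarrow2$ at $T=U$. Fermi statistics then cancels the antitriplet amplitude and doubles the sextet amplitude, so
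\begin{equation}
K_{\bar{\bf3}}=C_F\cdot\tfrac43(1-h),\qquad K_{\bf6}=C_F\big[\tfrac23(1-h)+\tfrac43h\big].
\end{equation}
This completes Table~\ref{tab:K}.

\end{document}
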